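# Furthest and Orthogonal Pairs in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

### A Near-Optimal Reduction, and Unconditional Lower Bounds for Parallel Algorithms

**Abstract.** Williams showed that, under the Orthogonal Vectors Conjecture (OVC), Hopcroft's problem and Euclidean Furthest Pair need $n^{2-o(1)}$ time in $\mathrm{poly}(\log\log n)$ dimensions. Saha, Xu and Ye recently extended this to all superconstant dimensions. We strengthen these results in two directions.

First, we reduce Orthogonal Vectors in $\{0,1\}^m$ to $d^{O(m/d)}$ instances of Hopcroft's problem in dimension $d$, for every $2\le d\le m$. The previous bound for fixed $d$ was $d^{O(m/\sqrt d)}$. We prove that every reduction of this kind needs $2^{\Omega(m/d)}$ instances. The resulting hardness of Furthest Pair holds in $\ell_p$ for every rational $1<p<\infty$.

Second, we remove the conjecture for randomized CRCW PRAMs that run for $o(\log n/\log\log n)$ steps, even with unlimited word size and local computation. On these machines, Hopcroft's problem needs $n^{2d/(d+1)-o(1)}$ processors in every fixed dimension $d$, and this exponent is optimal. Furthest Pair needs $n^{2-o(1)}$ processors in every superconstant dimension. Closest Pair needs only $n^{1+o(1)}$ processors in $o(\log n)$ dimensions, but $n^{2-o(1)}$ in $\omega(\log n)$ dimensions.

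## 1 Introduction

In fixed dimension, a closest pair among $n$ Euclidean points can be found in nearly linear time [BS76]. Three related problems have resisted such algorithms:

- *Furthest Pair*, or computing the diameter of a point set.
- *Bichromatic Closest Pair*, where the two points must have different colors.
- *Hopcroft's problem*: given $n$ points and $n$ affine hyperplanes in $\mathbb R^d$, does some point lie on some hyperplane?

The classical algorithms for them take $n^{2-\Theta(1/d)}$ time [AESW91, Mat93]. For Hopcroft's problem the exponent is $2d/(d+1)$. Unless stated otherwise, our inputs have $O(\log n)$-bit integer coordinates.

Williams [Wil18] explained this gap through Orthogonal Vectors (OV). In OV we are given two lists of $n$ vectors in $\{0,1\}^m$, and must decide whether a vector in one list is orthogonal to a vector in the other.

**Conjecture 1.1 (OVC).** *For each $\delta>0$ there is a constant $c$ such that OV with $m=c\log n$ has no $O(n^{2-\delta})$-time algorithm.*

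Williams turns one OV instance into many low-dimensional instances of Hopcroft's problem. The number of instances determines the dimension at which hardness begins. It was later reduced by Chen [Che20] and by Saha, Xu and Ye [SXY26].

| Reduction | Instances in dimension $d$ | Hopcroft's problem is hard for |
|---|---|---|
| [Wil18] | $m^{O(m/d)}$ | $d=\omega(\log\log n)$ |
| [Che20] | $d^{O(6^{\log^* m}m/d)}$ | $d=2^{\Theta(\log^* n)}$ |
| [SXY26] | $d^{O(m/\sqrt d)}$ | $d=\omega(1)$ |

The condition $d=\omega(1)$ cannot be weakened, but two questions remain.

**How efficient can the reduction be?** This determines the dimension needed to encode OV for a given $c$.

**What can be proved without a conjecture?** The results above give no superlinear bound in any specific dimension. Moreover, the usual support for OVC was the Strong Exponential Time Hypothesis, which fell with the recent refutations of the Exponential Time Hypothesis (see the account in [Fis26]).

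### 1.1 Hardness in a Nearly Optimal Dimension

We answer the first question up to a logarithmic factor in the exponent.

**Theorem 1.1 (Dimensionality Reduction).** *For $2\le d\le m$, there is a deterministic $n\cdot d^{O(m/d)}$-time reduction from OV in $\{0,1\}^m$ to $d^{O(m/d)}$ instances of Hopcroft's problem in dimension $d$, with $O((m\log d)/d)$-bit integer entries.*

This reduction, like those in the table, transforms each vector separately and takes the OR of the answers. All such reductions obey the following bound, even with real coordinates and unlimited running time.

**Theorem 1.2 (Limit of Dimensionality Reduction).** *For $i\in[H]$, let $x_i,y_i:\{0,1\}^m\to\mathbb R^\ell$ and $\Sigma_i\subseteq\{-,0,+\}$. Suppose that $a\perp b$ if and only if $\operatorname{sign}\langle x_i(a),y_i(b)\rangle\in\Sigma_i$ for some $i$. If $m/\ell$ exceeds an absolute constant, then $H\ge 2^{\Omega(m/\ell)}$.*

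Incidence in $\mathbb R^d$ is a sign condition with $\ell=d+1$. Comparing a Euclidean distance with a threshold is one with $\ell=d+2$.

**Theorem 1.3 (Conditional Hardness).** *Fix $c\ge2$, $\varepsilon,\delta\in(0,1)$ and a rational $p>1$, and put $r=c/\varepsilon$. There is a $d=O(r\log r)$ such that OV in dimension $c\log n$ can be solved in $O(n^{2-\delta+\varepsilon})$ time, given an $O(n^{2-\delta})$-time algorithm for any one of the following:*

- *Hopcroft's problem in dimension $d$;*
- *$\ell_p$-Furthest Pair in dimension $d(d+3)/2$;*
- *Bichromatic $\ell_p$-Closest Pair in dimension $d(d+3)/2$.*

Thus under OVC the exponents of these problems tend to $2$ as the dimension grows. The reduction of [SXY26] needs dimension $O(r^2\log^2r)$ for Hopcroft's problem and $O(r^4\log^4r)$ for the Euclidean proximity problems. Theorem 1.3 takes the square root of both. The excluded norms $\ell_1$ and $\ell_\infty$ have nearly linear algorithms in fixed dimension [GBT84].

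### 1.2 Hardness Without a Conjecture

For the second question we consider randomized concurrent-read concurrent-write (CRCW) PRAMs. Words have unlimited length, and a processor may perform any computation between two memory accesses. Hashing and exact real arithmetic are therefore free. The model also simulates unbounded fan-in AND/OR/NOT circuits, with one processor per wire and $O(1)$ steps per layer.

In this model we treat proximity problems in their decision form, which compares the extremal distance with a given threshold. Lower bounds for this form also apply to finding an extremal pair. Call a PRAM *fast* if it runs for $o(\log n/\log\log n)$ steps.

**Theorem 1.4 (The Exponent of Hopcroft's Problem).** *Fix $d\ge2$. A PRAM that solves Hopcroft's problem in dimension $d$ in $T$ steps has at least*
$$n^{2d/(d+1)-o(1)}\big/(\log n)^{O(T)}$$
*processors. Conversely, $O(n^{2d/(d+1)}\log^3n)$ processors and $O(1)$ steps suffice.*

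**Theorem 1.5 (Hardness of Furthest Pair).** *Fix $d\ge2$ and a rational $p>1$. A fast PRAM for $\ell_p$-Furthest Pair or Bichromatic $\ell_p$-Closest Pair in dimension $d(d+3)/2$ has at least $n^{2d/(d+1)-o(1)}$ processors.*

For example, the diameter problem needs $n^{4/3-o(1)}$ processors in $\mathbb R^5$ and $n^{3/2-o(1)}$ in $\mathbb R^9$. Padding with zero coordinates gives the following.

**Corollary 1.1.** *In every dimension $\omega(1)$, fast PRAMs for Hopcroft's problem, Furthest Pair and Bichromatic Closest Pair need $n^{2-o(1)}$ processors.*

**Closest Pair and OV.** Williams also asked whether Closest Pair, without colors, needs quadratic time in $\omega(\log n)$ dimensions. Under OVC, Karthik and Manurangsi [KM20] proved a bound of $n^{2-\varepsilon}$ in dimension $(\log n)^{O_\varepsilon(1)}$, and $n^{1.5-\varepsilon}$ in dimension $O_\varepsilon(\log n)$. For fast PRAMs we settle the question, and we also prove OVC itself.

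**Theorem 1.6 (Logarithmic Dimension).** *For every sufficiently large constant $c$, fast PRAMs for Euclidean Closest Pair or OV in dimension $c\log n$ need $n^{2-O(1/\sqrt c)}$ processors. Closest Pair in dimension $d$ can be decided in $O(1)$ steps with $2^{O(d)}n$ processors.*

So for $\omega(1)\le d\le o(\log n)$, Closest Pair is nearly linear on fast PRAMs and Furthest Pair is nearly quadratic.

**Earlier unconditional bounds.** Erickson [Eri96] proved an $\Omega(n^{4/3})$ bound for Hopcroft's problem for *partitioning algorithms*, which access the input through prescribed geometric operations. OV has been studied in formulas and branching programs [KW19, CLSS26]. Closest to Theorem 1.6, Chukhin [Chu26] proved that OV in polylogarithmic dimension needs $n^{2-\varepsilon}$ gates at every fixed depth. Our circuit bounds count wires rather than gates, and reach dimension $O(\log n)$.

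Theorems 1.4–1.6 restrict parallel time. They give no unconditional lower bound for general sequential algorithms.

## 2 A Near-Optimal Dimensionality Reduction for Orthogonal Vectors

Theorem 1.1 follows from a statement about encoding blocks of bits by single integers. Write $x\in\{0,1\}^{td}$ as $d$ blocks $x_1,\dots,x_d$ of length $t$. For a map $\alpha:\{0,1\}^t\to\mathbb Z$, the *value* of a pair $(x,y)$ is $\sum_{i=1}^d\alpha(x_i)\alpha(y_i)$. Call $\alpha$ *separating* if an orthogonal pair and a non-orthogonal pair never have the same value.

**Theorem 2.1.** *For $d\ge2$ and $t\ge1$, there is a separating map whose entries are positive integers bounded by $d^{O(t)}$. The map, and the set of values of orthogonal pairs, can be computed in $d^{O(t)}$ time.*

The block structure is from [Wil18], and the recursive use of Chinese remaindering is from [Che20]. The use of number fields with split primes, followed by rounding one embedding, is from [SXY26]. That paper encodes bits by valuations and then raises elements to powers of order $\sqrt d$. We instead take short representatives of residue classes, much as in number-field codes [Gur03], and avoid the powering.

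We use two published results.

**Class field towers** (Golod–Shafarevich with splitting conditions; see [TV02, Gur03]). *There is a constant $\Delta$ such that for every $s\in\{2,4,8,\dots\}$, there is a totally real number field of degree $s$ and discriminant at most $\Delta^s$ in which $2$ splits completely.*

To obtain these fields, start from a real quadratic field whose discriminant is a product of sufficiently many primes congruent to $1$ modulo $8$. Its maximal totally real unramified $2$-extension in which both primes above $2$ split completely is infinite. Take finite subextensions.

**Transference** [Ban93]. *For a full-rank lattice in $\mathbb R^s$, the covering radius times the length of a shortest nonzero dual vector is at most $s$.*

**Proof of Theorem 2.1.** We first prove that a map exists, allowing negative entries.

Take a field as above with $t\le s\le2t$, and let $\mathcal O$ be its ring of integers. View $\mathcal O$ as a lattice in $\mathbb R^s$ through the embeddings $\sigma_1,\dots,\sigma_s$. The dual lattice is the inverse different, whose nonzero elements have field norm at least $\Delta^{-s}$ in absolute value. By the AM–GM inequality, they have length at least $\sqrt s/\Delta$. So $\mathcal O$ has covering radius at most $\Delta\sqrt s$.

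Let $q$ be the power of $2$ in $(d,2d]$. Since $2$ splits completely, $\mathcal O/q\mathcal O\cong(\mathbb Z/q)^s$ as rings. For $a\in\{0,1\}^t$, choose a representative $\omega(a)$ of the class $(a,0,\dots,0)$ with length at most $B:=q\Delta\sqrt s$. Put
$$S(x,y)=\sum_{i=1}^d\omega(x_i)\omega(y_i).$$
For $j\le t$, the $j$th residue of $S(x,y)$ counts the blocks in which both vectors have a one in position $j$. This count is less than $q$. Hence $x\perp y$ if and only if $S(x,y)\in q\mathcal O$.

Let $z$ be the difference between $S$ at an orthogonal pair and $S$ at a non-orthogonal pair. Then $z\ne0$. By Cauchy–Schwarz, $\sum_j|\sigma_j(z)|\le Rs$, where $R=2dq^2\Delta^2$. The field norm of $z$ is a nonzero integer, so AM–GM gives
$$|\sigma_1(z)|\ \ge\ \Big(\frac{Rs}{s-1}\Big)^{-(s-1)}\ \ge\ R^{-s}.$$

Set $\Lambda=5dBR^s$, and let $\alpha(a)$ be an integer nearest to $\Lambda\sigma_1(\omega(a))$. The value of $(x,y)$ is within $2d\Lambda B$ of $\Lambda^2\sigma_1(S(x,y))$. Since $\Lambda^2R^{-s}>4d\Lambda B$, the map is separating. Its entries have magnitude at most $\Lambda B+1=d^{O(t)}$.

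We now compute a map. Given any map with entries bounded by $M$, we can list the values of orthogonal pairs and of non-orthogonal pairs in $\mathrm{poly}(d,M,2^t)$ time. To do so, add one block at a time, recording each attainable partial sum together with whether a common one has occurred. This also tests whether the map is separating.

Next, let $t'=\lceil\log_2(t+1)\rceil$, and suppose we have a separating map $\alpha'$ for length $t'$, with bound $M=d^{O(t')}$. Put $g=\lceil t/t'\rceil\le2^{t'}$. The first $g$ primes $p_1,\dots,p_g$ above $2dM^2$ are at most $d^{O(t')}$. Split $a\in\{0,1\}^t$ into $g$ pieces of length $t'$, padding with zeros. Let $\alpha(a)\in[1,\prod_jp_j]$ be congruent modulo $p_j$ to $\alpha'$ of the $j$th piece.

The value of a pair under $\alpha$, taken modulo $p_j$, determines the value of its $j$th pieces under $\alpha'$. So $\alpha$ is separating. Its entries are positive and at most $d^{O(t)}$.

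Apply this step twice, starting from length $t''=\lceil\log_2(t'+1)\rceil$. A map for length $t''$ exists by the first part. Exhaustive search finds it in time $d^{O(t''2^{t''})}\le d^{O(t)}$. ∎

**Reminder of Theorem 1.1.** *OV in $\{0,1\}^m$ reduces to $d^{O(m/d)}$ instances of Hopcroft's problem in dimension $d$.*

**Proof.** Take $t=\lceil m/d\rceil$ and pad the vectors with zeros. Make one instance for each of the $d^{O(t)}$ values $v$ of orthogonal pairs. In it, a vector $x$ from the first list becomes the point $(\alpha(x_1),\dots,\alpha(x_d))$. A vector $y$ from the second list becomes the hyperplane $\{z:\sum_i\alpha(y_i)z_i=v\}$. These are incident in some instance exactly when $x\perp y$. ∎

### 2.1 Consequences

We pass to proximity problems by squaring the incidence equation, as in [Eri95, Wil18]. A Taylor expansion then handles all values of $p$ at once.

**Lemma 2.1.** *Fix $d\ge2$ and a rational $p>1$, and put $D=d(d+3)/2$. Consider points and non-vertical hyperplanes in $\mathbb R^d$ with integer entries bounded by $M\ge2$. Each can be mapped, separately and in $\mathrm{poly}(\log M)$ time, to a point of $\mathbb Z^D$ with $O(\log M)$-bit entries. An incidence exists if and only if the $\ell_p$-diameter of the image exceeds a threshold depending only on $d,p,M$. The analogous statement holds for Bichromatic Closest Pair.*

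**Proof.** Put $k=d-1$ and write a point as $a=(x,\xi)\in\mathbb R^k\times\mathbb R$. Divide the equation of a hyperplane $b$ by the coefficient of $\xi$, to get
$$\Phi(a,b):=\xi-\langle x,y\rangle-\zeta=0.$$
Every nonzero value of $\Phi$ has magnitude at least $1/M$. Expanding the square gives
$$-\Phi(a,b)^2=f(a)+g(b)+\langle u(a),v(b)\rangle,$$
where $f=-\xi^2$, $g=-\zeta^2$, and $u,v$ have $1+2k+k(k+1)/2=D-1$ coordinates.

Identify $\mathbb R^{D-1}$ isometrically with the orthogonal complement of the all-ones vector $\mathbf 1\in\mathbb R^D$. For small $\eta>0$, define
$$A=\mathbf 1+\eta u+\eta^2(p-1)\Big(f-\tfrac12\|u\|_2^2\Big)\frac{\mathbf 1}{D},\qquad 
B=-\eta v-\eta^2(p-1)\Big(g-\tfrac12\|v\|_2^2\Big)\frac{\mathbf 1}{D}.$$
Apply $(1+w)^p=1+pw+\binom p2w^2+O(|w|^3)$ in each coordinate. This gives
$$\|A-B\|_p^p=D-\eta^2p(p-1)\Phi(a,b)^2+O(\eta^3M^{O(1)}).$$

Take $\eta=M^{-C}$ for a large constant $C$. Round all coordinates to multiples of $\eta^3$, and then scale them to integers. The rounding is absorbed by the error term, which is much smaller than the gap $\eta^2p(p-1)/M^2$. Before scaling, two images of the same type are at distance $O(\eta M^{O(1)})$, so they do not affect the diameter.

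For Bichromatic Closest Pair, start from $+\Phi^2$ instead. ∎

**Reminder of Theorem 1.3.** *With overhead $n^\varepsilon$, OV in dimension $c\log n$ reduces to Hopcroft's problem in dimension $d=O(r\log r)$, and to the proximity problems in dimension $d(d+3)/2$.*

**Proof.** Take $d=\lceil Cr\log r\rceil$ for a large constant $C$. Then $d^{O(m/d)}=n^{O(c\log d/d)}\le n^\varepsilon$. Apply Theorem 1.1. Its hyperplanes have positive normal coordinates, so Lemma 2.1 applies to every instance. ∎

### 2.2 The Number of Instances Is Nearly Optimal

The next bound is analogous to Klauck's trade-off for Merlin–Arthur protocols for disjointness [Kla03]. Since the coordinates may be arbitrary reals, we prove it by counting sign patterns.

**Reminder of Theorem 1.2.** *Expressing orthogonality in $\{0,1\}^m$ as an OR of $H$ sign conditions in $\mathbb R^\ell$ requires $H\ge2^{\Omega(m/\ell)}$.*

**Proof.** Identify vectors with subsets of $[m]$. Put $s=\lceil\log_2H\rceil+1$. We may assume that $s\le m/128$. A *random set* will be the set of entries of a uniform tuple in $[m]^s$.

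Fix $b$ with $|b|\le m/2$. A random set avoids $b$ with probability at least $2^{-s}$. So some condition $i(b)$ accepts it together with $b$ with probability at least $2\cdot4^{-s}$.

Draw $N=m4^s$ random sets in sequence, and let $U$ be the union of those accepted so far. While $|U|<m/128$, each entry of the next tuple lies in $U$ or repeats an earlier entry with conditional probability at most $1/64$. So the next set lies inside $U$ with probability at most $4^{-s}$. Hence it is accepted and enlarges $U$ with probability at least $4^{-s}$. Comparing with a binomial variable of mean $m$, the final union $U(b)$ has size at least $m/128$ with probability at least $1/2$.

Fix a sample for which this happens for at least $2^{m-2}$ sets $b$. The set $U(b)$ is determined by $i(b)$ and by the signs of $N$ fixed linear forms at $y_{i(b)}(b)$. The number of sign vectors of $N$ linear forms on $\mathbb R^\ell$ is at most
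$$\sum_{j\le\ell}2^j\binom Nj\le(2eN/\ell)^\ell.$$
Also $b$ avoids $U(b)$, so each value of $U(b)$ accounts for at most $2^{m-m/128}$ of these sets $b$. Therefore
$$H\,(2em4^s/\ell)^\ell\ \ge\ 2^{m/128-2}.$$
Taking logarithms gives $3s+\log_2(2em/\ell)+2\ge m/(128\ell)$. For large $m/\ell$, this means $s=\Omega(m/\ell)$. ∎

## 3 Unconditional Hardness for Parallel Algorithms

We first fix the model. There are $P\ge2n$ processors and an unlimited, initially blank shared memory. Processor $j\le2n$ starts out knowing the $j$th input item.

In each of $T\ge1$ steps, a processor may write to one cell, and then reads one cell. The addresses and the written value are arbitrary functions of its state. Its next state is an arbitrary function of its state and the value read. In a write conflict, the lowest-numbered processor wins. The final state of processor $1$ determines the answer. The processors share a random string, and the error probability is at most $1/3$ on every input.

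All our lower bounds come from one theorem about planting a pair. Consider a decision problem on inputs in $X^n\times Y^n$, where $X$ and $Y$ are finite. Let $\mu,\nu,\pi$ be distributions on $X$, $Y$ and $X\times Y$. Independently draw
$$W\sim\mu^n\times\nu^n,\qquad(a,b)\sim\pi,\qquad s,t\text{ uniform in }[n].$$
The *edit* $u=(s,a)$ replaces the $s$th item of the first list by $a$. The edit $v=(t,b)$ acts likewise on the second list. This gives four inputs $W,W^u,W^v,W^{uv}$. Write $\bar f=\mathbb E_\mu f$ and $\bar g=\mathbb E_\nu g$.

**Theorem 3.1.** *Suppose that the following hold.*

1. *With probability at least $0.9$, the inputs $W,W^u,W^v$ are no-instances and $W^{uv}$ is a yes-instance.*
2. *For all $f:X\to[0,1]$ and $g:Y\to[0,1]$,*
$$\mathbb E_\pi[f(a)g(b)]\le\gamma\,(n\bar f\bar g+\bar f+\bar g).$$

*Then every $T$-step PRAM for the problem has $P\ge n/(\gamma(\log n)^{O(T)})$.*

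To notice the planted pair, the machine must bring information about both edits to a common memory cell. However, only about a $1/n$ fraction of all edits can change any one cell. Condition 2 says that such small sets of edits rarely contain both halves of a planted pair.

Planting a witness and locating the first place that depends on several of its parts is Rossman's method for clique lower bounds [Ros08]. The use of random restrictions on PRAMs is due to Beame and Håstad [BH89]. Condition 2 is an expansion property of the kind used for near-neighbor data structures in [PTW10].

Consider a deterministic PRAM. Let $\sigma_{i,\tau}$ be the state of processor $i$ after $\tau$ steps, for $0\le\tau\le T$. A state specifies the write and the read of the following step. Order the pairs $(i,\tau)$ by *priority*: larger $\tau$ first, and then smaller $i$.

For a cell $c$, let $V_{c,\tau}$ be the triple $(i,\tau',\sigma_{i,\tau'})$ for the first pair with $\tau'\le\tau$ whose state writes to $c$. If there is no such pair, $V_{c,\tau}$ is blank. Then $\sigma_{i,\tau+1}$ is determined by $\sigma_{i,\tau}$ and $V_{c,\tau}$, where $c$ is the cell it reads. We call all the $\sigma_{i,\tau}$ and $V_{c,\tau}$ *registers*, and view them as functions of the input.

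We use Håstad's switching lemma in its canonical decision tree form; see [Tha22]. An *$\omega$-random restriction* independently leaves each Boolean variable free with probability $\omega$, and otherwise sets it uniformly.

**Switching lemma.** *There is an absolute constant $C_0$ with the following property. Take an ordered list of conjunctions, each with at most $k$ literals, and apply an $\omega$-random restriction. Except with probability $(C_0\omega k)^h$, some decision tree of depth at most $h$ finds the first satisfied conjunction, or reports that there is none.*

**Lemma 3.1.** *Let $W,W'$ be independent samples from $\mu^n\times\nu^n$. For a register $R$, let $N_R$ be the number of positions $j$ such that replacing the $j$th item of $W$ by that of $W'$ changes $R$. Then*
$$\mathbb E\max_RN_R\le\lambda:=(O(\log PT))^{T+2}.$$

**Proof.** Draw two independent items for each position. Use a uniform $r\in\{0,1\}^{2n}$ to decide which item goes to $W$ and which to $W'$. Fix the items. The registers are now functions of $r$, and $N_R$ is the number of bits of $r$ to which $R$ is sensitive.

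Let $k$ be the least even integer with $2^k\ge8nP(T+1)^2$, and put $\omega=1/(16C_0k)$. Apply one $\omega$-random restriction for each $\tau=0,\dots,T$. We maintain that, before round $\tau$, all states up to time $\tau$ have decision trees of depth at most $k$. This holds initially, because each initial state depends on at most one bit.

In round $\tau$, each of these states is determined by the first satisfied conjunction in the list of its root-to-leaf paths. The same is true of $V_{c,\tau}$: list, in priority order, all paths that end in a state writing to $c$. At most $P(T+1)2^k$ cells have a nonempty list. By the switching lemma, all these registers have depth at most $k/2$ after the round, except with probability
$$2P(T+1)2^k\cdot4^{-k}.$$
To compute a next state, evaluate the current state and then the cell that it reads. This takes depth at most $k$, so the invariant is maintained.

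The rounds compose to an $\omega_*$-random restriction, where $\omega_*=\omega^{T+1}$. Except with probability $1/(4n)$, it leaves every register with depth at most $k$.

Sample this restriction by choosing $r$ and, independently, the set of free variables. Suppose that some $N_R$ is at least $4k/\omega_*$ at $r$. By Chebyshev's inequality, more than $k$ of the sensitive bits stay free with probability at least $1/2$. In that case the restricted register has depth greater than $k$. Therefore
$$\Pr[\max_RN_R\ge4k/\omega_*]\le 1/(2n).$$
Since $N_R\le2n$ always, the expectation is at most $4k/\omega_*+1$. ∎

**Proof of Theorem 3.1.** Taking $f=g=1$ shows that $n/\gamma\le3n^2$. So we may assume $P\le3n^2$ and $T\le\log n$, which gives $\lambda=(\log n)^{O(T)}$.

Reduce the error to $0.01$ by running constantly many copies. Then fix the random string so that the answers on $W,W^u,W^v,W^{uv}$ are no, no, no, yes with probability at least $0.86$. Call this event *success*.

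Let $\beta(W)$ be the largest probability with which a single random edit changes a register. The maximum is over all registers and both lists; the position is uniform, and the new item is drawn from $\mu$ or $\nu$. By Lemma 3.1, $\mathbb E\beta(W)\le\lambda/n$. So we can fix a $W$ with $\beta:=\beta(W)\le10\lambda/n$ for which success has probability at least $1/2$.

We use two notions, defined in the same way for $v$.

- The edit $u$ *changes* cell $c$ if $V_{c,\tau}(W^u)\ne V_{c,\tau}(W)$ for some $\tau$.
- The edit $u$ *touches* cell $c$ if some state differs between $W$ and $W^u$, and reads or writes $c$ in at least one of these two runs.

Changing a cell implies touching it. Neither notion refers to the other edit.

**Claim.** *On success, there is a cell that one edit changes and the other touches.*

On the four runs, each register is a function of two bits, which say whether $u$ and $v$ are applied. Call the register *mixed* if it depends on both bits. An unmixed register that depends on $u$ takes exactly two values, namely its values on $W$ and on $W^u$.

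Initial states are unmixed, and on success the final state of processor $1$ is mixed. Choose $\tau$ and $i$ such that $\sigma_{i,\tau+1}$ is mixed and all states up to time $\tau$ are unmixed.

*Case 1: some $V_{c,\tau}$ is mixed.* Consider the states up to time $\tau$ that write to $c$ in at least one of the four runs. They determine $V_{c,\tau}$, so one of them depends on $u$ and one on $v$. Hence both edits touch $c$.

The first of these states in priority order is not constant, since otherwise $V_{c,\tau}$ would be constant. Say it depends on $u$. It is the winning writer on one of $W$ and $W^u$, and it has a different value on the other. So $u$ changes $c$.

*Case 2: every $V_{c,\tau}$ is unmixed.* If $\sigma_{i,\tau}$ were constant, it would read the same unmixed register in all four runs, and $\sigma_{i,\tau+1}$ would be unmixed. So say it depends on $u$. It reads a cell $c_0$ on $W$ and $W^v$, and a cell $c_1$ on $W^u$ and $W^{uv}$. The edit $u$ touches both cells.

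Since $\sigma_{i,\tau+1}$ depends on $v$, so does $V_{c_0,\tau}$ or $V_{c_1,\tau}$. That register is unmixed, so $v$ changes its cell. This proves the claim.

Let $f_c(a)$ be the fraction of positions $s$ for which $(s,a)$ changes $c$. Let $F_c(a)$ be the fraction for which it touches $c$. Define $g_c(b)$ and $G_c(b)$ likewise. Then $f_c\le F_c$ and $g_c\le G_c$. Each changed state accounts for at most four touched cells, so
$$\bar f_c,\ \bar g_c\le(T+1)\beta,\qquad \sum_c\bar F_c,\ \sum_c\bar G_c\le4P(T+1)\beta.$$
By the claim and condition 2,
$$\begin{aligned}
\frac12&\le\sum_c\mathbb E_\pi\big[f_c(a)G_c(b)+F_c(a)g_c(b)\big]\\
&\le\gamma\big(n(T+1)\beta+2\big)\cdot8P(T+1)\beta\ =\ O(\gamma PT^2\lambda^2/n).
\end{aligned}$$
Rearranging proves the theorem. ∎

### 3.1 Expansion of Integer Incidences

Fix $d\ge2$. Put $k=d-1$, $N=10n$ and $L=2kN^2$, and let $X=Y=[N]^k\times[L]$. The point $a=(x,\xi)$ lies on the hyperplane $b=(y,\zeta)$ when
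$$\Phi(a,b):=\xi-\langle x,y\rangle-\zeta=0.$$
Let $\mu$ and $\nu$ be uniform, and let $\pi$ be uniform on incident pairs. There are at least $N^{2k}L/2$ such pairs.

**Lemma 3.2.** *For $1\le Q\le N/2$ and all $f:X\to[0,1]$, $g:Y\to[0,1]$,*
$$\mathbb E_\pi[f(a)g(b)]\le n^{o(1)}\Big(Q\bar f\bar g+Q^{-k/2}\sqrt{\bar f\bar g}\Big).$$

This is a discrete form of the Oberlin–Stein estimate for the Radon transform [OS82]. We use the circle method, as is standard for discrete averaging operators; compare [DDL21].

**Proof.** Write $e(z)=\exp(2\pi iz)$. In this proof, norms of $f$ and $g$ use counting measure. Put
$$J(\alpha)=\sum_{a,b}f(a)g(b)e(\alpha\Phi(a,b)),\qquad I=\int_0^1J(\alpha)\,d\alpha=\sum_{\Phi(a,b)=0}f(a)g(b).$$
Let $\mathfrak M\subseteq\mathbb R/\mathbb Z$ be the union of the arcs $|\alpha-r/q|\le Q/(qN^2)$, over reduced fractions $r/q$ with $q\le Q$. These arcs are disjoint because $2Q^2<N^2$.

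*Major arcs.* Let $w(h)=\int_{\mathfrak M}e(\alpha h)\,d\alpha$. Then $w(0)\le2Q^2/N^2\le1/2$. The Ramanujan sum $\sum_{r\in(\mathbb Z/q)^\times}e(rh/q)$ has magnitude at most $\gcd(q,h)$. So for $0<|h|\le2L$,
$$|w(h)|\le\frac{2Q}{N^2}\sum_{q\le Q}\frac{\gcd(q,h)}q\le\frac{2Q}{N^2}\sum_{j\mid h}(1+\ln Q)\le n^{o(1)}\frac Q{N^2},$$
by the divisor bound. Separating the pairs with $\Phi=0$ from the others gives
$$\Big|\int_{\mathfrak M}J\Big|\le\frac I2+n^{o(1)}\frac Q{N^2}\|f\|_1\|g\|_1. \tag{1}$$

*Minor arcs.* Let $\alpha\notin\mathfrak M$. Dirichlet's theorem gives a reduced fraction $r/q$ with $q\le N^2/Q$ and $|\alpha-r/q|\le Q/(qN^2)\le q^{-2}$. Necessarily $q>Q$.

Let $E_\alpha$ be the matrix $(e(-\alpha xy))_{x,y\in[N]}$. Bounding the row sums of $E_\alpha E_\alpha^*$ gives
$$\|E_\alpha\|^2\le\sum_{|h|<N}\min\Big(N,\frac1{\operatorname{dist}(\alpha h,\mathbb Z)}\Big)=O\Big(\big(\tfrac Nq+1\big)(N+q\log q)\Big)=O\Big(\frac{N^2\log N}Q\Big).$$
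The middle estimate is the standard one from the proof of Weyl's inequality [Dav05, Ch. 3].

Put $\hat f_x(\alpha)=\sum_\xi f(x,\xi)e(\alpha\xi)$, and define $\hat g_y$ likewise. Then
$$J(\alpha)=\sum_{x,y}\hat f_x(\alpha)\,E_\alpha^{\otimes k}(x,y)\,\hat g_y(-\alpha).$$
By Cauchy–Schwarz and Parseval,
$$\Big|\int_{\mathfrak M^c}J\Big|\le n^{o(1)}N^kQ^{-k/2}\|f\|_2\|g\|_2. \tag{2}$$

Add (1) and (2), and move $I/2$ to the left. Substitute $\|f\|_2^2\le\|f\|_1=N^kL\bar f$, and the same for $g$. Dividing by $N^{2k}L/2$ proves the lemma, since $L=O(N^2)$. ∎

### 3.2 Consequences

**Reminder of Theorem 1.4.** *Hopcroft's problem in dimension $d$ needs $n^{2d/(d+1)-o(1)}/(\log n)^{O(T)}$ processors. It can be solved in $O(1)$ steps with $O(n^{2d/(d+1)}\log^3n)$ processors.*

**Proof of the lower bound.** Use the distributions of Section 3.1. A fixed point lies on a uniform hyperplane with probability at most $1/L$, and the same holds with the roles reversed. So an unplanted incidence occurs with probability at most $3n^2/L<0.1$. This is condition 1 of Theorem 3.1.

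Lemma 3.2 with $Q=n^{2/(d+1)}$ gives condition 2 with $\gamma=n^{-(d-1)/(d+1)+o(1)}$. Thus $n/\gamma=n^{2d/(d+1)-o(1)}$. ∎

**Proof of the upper bound.** We combine hashing modulo primes with a meet-in-the-middle search. Represent points and hyperplanes by primitive vectors $a,b\in\mathbb Z^{d+1}$, so that incidence means $\langle a,b\rangle=0$. Put $R=n^{1/(d+1)}$, and choose independent random primes $q_1,q_2\in[R,2R]$. Write $[a]_q$ for the projective class of $a$ modulo $q$.

- A point $a$ creates a record with key $([a]_{q_2},B)$ for each class $B$ orthogonal to $a$ modulo $q_1$.
- A hyperplane $b$ creates a record with key $(A,[b]_{q_1})$ for each class $A$ orthogonal to $b$ modulo $q_2$.

There are $O(nR^{d-1})=O(n^{2d/(d+1)})$ records, each with its own processor. A point and a hyperplane share a key, necessarily unique, exactly when both primes divide $\langle a,b\rangle$. A nonzero inner product has $O(1)$ prime factors in $[R,2R]$. So for a suitable $H=\Theta(n^{2d/(d+1)}\log^2n)$, at most $H$ non-incident pairs share a key, with probability at least $1/2$. Assume this happens.

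If there are at least $H$ incidences, testing $H$ random pairs finds one with constant probability. Otherwise $\sum_\kappa A_\kappa B_\kappa\le2H$, where $A_\kappa$ and $B_\kappa$ count the point and hyperplane records with key $\kappa$. For every $j=0,\dots,\lceil\log_2n\rceil$ in parallel, do the following.

1. Each hyperplane record with key $\kappa$ writes itself to cell $(\kappa,i)$, for a random $i\in[2^{j+1}]$. Independently, it marks $\kappa$ with probability $2^{-j}$.
2. Each point record with a marked key writes itself to a random position in an array of length $\lceil12H/2^j\rceil$.
3. For each array position, $2^{j+1}$ processors test the stored point against the cells $(\kappa,i)$ of its key.

This takes $O(1)$ steps and $O(H\log n)$ processors.

Fix an incident pair with key $\kappa$, and take $j$ with $2^{j-1}<B_\kappa\le2^j$. Its hyperplane record survives step 1 with probability at least $1/2$. Independently, $\kappa$ is marked with probability at least $1-e^{-1/2}$. Given this, the expected number of records written in step 2 is at most $A_\kappa+2H/2^j\le6H/2^j$. So the point record survives with probability at least $1/2$.

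The pair is therefore found with constant probability. Constantly many parallel repetitions finish the proof. ∎

**Reminder of Theorem 1.5.** *Fast PRAMs for $\ell_p$-Furthest Pair and Bichromatic $\ell_p$-Closest Pair in dimension $d(d+3)/2$ need $n^{2d/(d+1)-o(1)}$ processors.*

**Proof.** The hyperplanes of Section 3.1 are non-vertical. Each input processor applies the map of Lemma 2.1 to its own item. A fast PRAM for either proximity problem then solves the instances used in the lower bound of Theorem 1.4. ∎

## 4 Hardness of Closest Pair and Orthogonal Vectors

**Reminder of Theorem 1.6.** *In dimension $c\log n$, fast PRAMs for Closest Pair and OV need $n^{2-O(1/\sqrt c)}$ processors. In dimension $d$, Closest Pair can be decided in $O(1)$ steps with $2^{O(d)}n$ processors.*

**Proof.** For the algorithm, let $r>0$ be the threshold, and take a grid of side $r/\sqrt d$. Each point writes itself to its grid cell and reads the cell back. Seeing a different input point gives a yes answer. Otherwise each cell holds at most one point. A volume bound shows that $2^{O(d)}$ cells lie within distance $r$ of any point, and we inspect each with one processor.

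For the lower bounds, let $m=c\log n$ and $\rho=C/\sqrt c$, for a large absolute constant $C$. Assume $c$ is large enough that $\rho\le1/20$. In both cases we will show that
$$\mathbb E_\pi[f(a)g(b)]\le\|f\|_{1/\theta}\|g\|_{1/\theta} \tag{3}$$
for nonnegative $f,g$ and some $\theta=1-O(\rho)\ge1/2$. Here the norms use $\mu$ and $\nu$.

For functions with values in $[0,1]$, the right side of (3) is at most
$$(\bar f\bar g)^\theta=n^{1-2\theta}(n\bar f\bar g)^{2\theta-1}\Big(\sqrt{\bar f\bar g}\Big)^{2-2\theta}\le n^{1-2\theta}(n\bar f\bar g+\bar f+\bar g).$$
So once condition 1 is checked, Theorem 3.1 gives $P\ge n^{2\theta-o(1)}$.

*Closest Pair.* Let $\mu=\nu$ be uniform on $\{-1,1\}^m$, and treat the two lists as one set of points. Under $\pi$, the coordinate pairs are independent, with uniform marginals and correlation $\rho$. We ask whether two points have inner product at least $\rho m/2$, which is a distance threshold.

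By Hoeffding's inequality, each unplanted pair meets this threshold with probability at most $e^{-\rho^2m/8}\le n^{-3}$. The planted pair misses it with at most the same probability. This gives condition 1. Inequality (3), with $\theta=1/(1+\rho)$, is the two-function hypercontractivity theorem [OD14].

*Orthogonal Vectors.* Under $\mu=\nu$, each coordinate is independently $1$ with probability $\rho$. Under $\pi$, each coordinate pair is independently $(1,0)$, $(0,1)$ or $(0,0)$, with probabilities $\rho$, $\rho$ and $1-2\rho$. The planted pair is always orthogonal. Any other pair is orthogonal with probability $(1-\rho^2)^m\le n^{-3}$. This gives condition 1.

We prove (3) with $\theta=1-10\rho$. It suffices to treat $m=1$, because the general case follows by applying that case to one coordinate at a time. Normalize so that $\bar f=\bar g=1$. Then
$$\mathbb E_\pi[fg]=1+\rho^2(f(1)-f(0))(g(0)-g(1)).$$
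Both norms are at least $1$, so we may assume that the last term is positive. By symmetry, assume that
$$x=\sqrt{f(1)}-\sqrt{f(0)}\quad\text{and}\quad y=\sqrt{g(0)}-\sqrt{g(1)}$$
are both positive. Since $f(0)\le1$ and $g(0)\le2$, we have $f(1)-f(0)\le x^2+2x$ and $g(0)-g(1)\le\min(2,3y)$. Hence
$$\ln\mathbb E_\pi[fg]\le\rho^2(2x^2+6xy)\le5\rho^2(x^2+y^2).$$

On the other hand, Jensen's inequality gives $\ln\|f\|_{1/\theta}\ge(1-\theta)\mathbb E[f\ln f]$. The bound $\ln z\ge1-1/z$, applied to $\sqrt f$, gives
$$\mathbb E[f\ln f]\ge2\big(1-\mathbb E\sqrt f\big)\ge\operatorname{Var}\big(\sqrt f\big)=\rho(1-\rho)x^2.$$
So $\ln\|f\|_{1/\theta}\ge5\rho^2x^2$. In the same way $\ln\|g\|_{1/\theta}\ge5\rho^2y^2$, and (3) follows. ∎

## 5 Conclusion

We have determined, up to a logarithmic factor, the dimension needed to encode Orthogonal Vectors in Hopcroft's problem one vector at a time. For fast parallel algorithms, we have found the exact exponent of Hopcroft's problem in every fixed dimension, and separated Closest Pair from Furthest Pair without any conjecture. The following questions remain open.

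1. Is the optimal number of instances $2^{\Theta(m/d)}$ or $d^{\Theta(m/d)}$, or does it lie between the two?
2. Must the dimension be squared when passing from incidences to distances? For Furthest Pair in dimension $D$, our parallel lower bound is $n^{2-O(1/\sqrt D)}$. We have no matching parallel algorithm.
3. Does OVC imply the Closest Pair bound of Theorem 1.6, with an exponent tending to $2$, for general sequential algorithms?
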